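# Near-deterministic heralded single-photon source based on a fixed number of cross-Kerr interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a source that heralds an exact single photon with probability $1-\varepsilon$ per attempt, using a circuit whose size does not depend on $\varepsilon$. It has three two-mode squeezers of 7.7 dB, four cross-Kerr interactions and one photon counter, and it needs no feed-forward. The probe energy is polynomial in $1/\varepsilon$. The cross-Kerr source of Azuma, Munro and Nemoto reaches a probability of $0.096$. The new ingredient is the Kerr phase $\arccos(3/4)$, at which a single geometric phase reverses the sign of the vacuum and leaves arbitrarily many higher Fock states exactly unchanged. With nine interactions and no squeezer or detector, it turns coherent light into a single photon with infidelity $\varepsilon$ using $\varepsilon^{-o(1)}$ probe photons. With Gaussian feed-forward and unrestricted energy, one interaction suffices. Without feed-forward, no fixed number of interactions suffices if the Kerr phase is a fixed rational multiple of $\pi$.

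## I. Introduction

Optical quantum information processing needs sources that deliver exactly one photon on nearly every attempt. A two-mode squeezed vacuum heralds an exact single photon with probability at most $1/4$. Multiplexing $k$ copies lowers the failure probability to $(3/4)^k$, so 17 sources are needed to reach 99% [1].

Azuma, Munro and Nemoto [2] used a cross-Kerr phase of $\pi/2$ to prepare a superposition of oppositely squeezed states, which they divided on a beam splitter. Their probability per attempt peaks at $0.09623$. There the heralded output is a single photon with conditional probability $0.9488$. A later version raises the conditional probability to one but still starts from postselected states [3].

Kerr interactions can also be used without postselection. Numerical optimization gives single-photon fidelities of $0.97$ and $0.98$ with two and three self-Kerr stages [4]. A Kerr cavity can approach unit fidelity if it is driven continuously during the interaction [5]. For discrete gates, Rudolph *et al.* [6] compile number-preserving unitaries with a Kerr gate count polynomial in the photon cutoff and in $\log(1/\varepsilon)$. Amplitude amplification [7] prepares Fock states [8–10] if number-selective phase gates are available, as they are with an auxiliary qubit [11]. Wang, Sørensen and Mølmer [12] built selective phases for trapped ions as Fourier sums of geometric phases, with one phase-space loop per Fourier term. In these gate syntheses, the number of interactions grows with the accuracy or with the number of levels addressed.

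Here we remove that growth. One loop gives the sign flip of $|0\rangle$, and two loops give that of $|1\rangle$, exactly on any prescribed number of levels. The loops [12,13] and the amplification step are known. Our contributions are this synthesis, the resulting sources of fixed size, the one-interaction construction, and the obstruction at rational phases.

Section II constructs the sources and treats imperfections. Section III compares them with sources that use a rational Kerr phase. Section IV bounds $g^{(2)}(0)$, and Sec. V concludes. All results are analytic.

## II. Photon pair generation from two cross-Kerr sign flips

We use the single-mode model of Ref. [2]. A *pass* couples a signal mode $a$ to a probe mode $c$ through

$$K(\chi)=\exp(-i\chi\,\hat n\,c^\dagger c),\qquad \hat n=a^\dagger a .$$

A negative phase requires a medium of the opposite sign or a phase $2\pi-|\chi|$. Displacements $D$ and squeezers are driven by classical fields, whose energy we do not count.

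We first implement $e^{i\Phi(\hat n)}$, for any $\theta$ and

$$\Phi(n)=\sum_{j=1}^{2}t_j\sin(j\theta n+\varphi_j),\qquad t_j\ge0. \tag{1}$$

There are three ways to do so.

*Closed loops.* Consider one term $t\sin(\chi n+\varphi)$. Put $K=K(\chi)$, $\beta=\sqrt{t/2}$ and $\gamma=\beta e^{i\varphi}$. Start the probe in vacuum and apply, in time order,

$$D(\beta),\quad K,\quad D(\gamma),\quad K^\dagger,\quad D(-\beta),\quad K,\quad D(-\gamma),$$

with all displacements acting on the probe. Since $K^\dagger D(\gamma)K=D(\gamma e^{i\chi\hat n})$, appending one more $K^\dagger$ gives

$$D(-\gamma e^{i\chi\hat n})D(-\beta)D(\gamma e^{i\chi\hat n})D(\beta)=e^{it\sin(\chi\hat n+\varphi)}. \tag{2}$$

The probe ends in vacuum, so the appended pass acts trivially and can be omitted. Each term therefore costs three passes and is exact. The mean probe photon number never exceeds $(2\beta)^2=2t$.

*Open loop.* Start the probe in a coherent state $|\beta\rangle$ with $\beta\ge1$. Apply $K(\theta)$, the Gaussian unitary $e^{iH}$, and $K^\dagger(\theta)$, where

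$$H=\sum_{j=1}^2\frac{t_j}{2i\beta^j}\left(e^{i\varphi_j}c^{\dagger j}-e^{-i\varphi_j}c^j\right).$$

For $n$ signal photons, $H$ acts on $|z\rangle$ with $z=\beta e^{-i\theta n}$, and $\langle z|H|z\rangle=\Phi(n)$. Using $|e^{iy}-1|\le|y|$ and expanding $H$ in $c-z$, we get

$$\begin{aligned}\big\|(e^{iH}-e^{i\Phi(n)})|z\rangle\big\|&\le\big\|(H-\Phi(n))|z\rangle\big\|\\&\le\frac{t_1}{2\beta}+\frac{t_2}{\beta}+\frac{t_2}{\sqrt2\beta^2}\le\frac{t_1/2+2t_2}{\beta}.\end{aligned} \tag{3}$$

Different values of $n$ give orthogonal errors. Hence these two passes implement all of Eq. (1) within the error (3) on every input, including inputs entangled with other modes.

*Counted probe.* We have $K^\dagger(\theta)=\sum_m e^{i\theta m\hat n}\otimes|m\rangle\langle m|$. Applying it and discarding the probe is therefore the same channel as counting $m$ probe photons and applying the phase shift $e^{i\theta m\hat n}$. This reduces the open loop to one pass, and every count is accepted.

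We now choose $\theta$. Suppose $2\cos\chi=A/q$, with $A$ odd and $q$ even, and define

$$W_k=q^{k-1}\frac{\sin k\chi}{\sin\chi}.$$

Then $W_0=0$, $W_1=1$ and $W_{k+1}=AW_k-q^2W_{k-1}$. By induction, $W_k$ is an odd integer for every $k\ge1$, with

$$W_k\equiv A^{k-1}\pmod 4. \tag{4}$$

Take

$$\cos\theta=\tfrac34,\qquad\theta\approx0.723 .$$

Let $W_k$ refer to $\chi=\theta$, for which $(A,q)=(3,2)$. Let $W_k'$ refer to $\chi=2\theta$, for which $(A,q)=(1,4)$. For integers $L,M\ge1$, define

$$\Phi_0(n)=\pi\,2^{L-1}\frac{\sin(L-n)\theta}{\sin\theta}, \tag{5}$$

$$\Phi_1(n)=\pi\,2^{M-1}\frac{\sin(M+1-n)\theta}{\sin\theta}-(-1)^M\frac\pi2\,4^{M-1}\frac{\sin2(M-n)\theta}{\sin2\theta}. \tag{6}$$

The value $\Phi_0(0)=\pi W_L$ is an odd multiple of $\pi$. For $1\le n<2L$, put $k=|L-n|<L$. Then $\Phi_0(n)=\pm\pi2^{L-k}W_k$ is a multiple of $2\pi$. For example, $L=4$ gives

$$\Phi_0(n)/\pi=3,\,10,\,12,\,8,\,0,\,-8,\,-12,\,-10\qquad(n=0,\dots,7).$$

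By the same argument, the first term of $\Phi_1$ is an odd multiple of $\pi$ at $n=1$ and a multiple of $2\pi$ for $2\le n\le2M$. For $1\le n<2M$, the second term equals $\pm\frac\pi2 4^{M-k}W'_k$ with $k=|M-n|<M$, which is a multiple of $2\pi$. Finally, Eq. (4) shows that

$$\Phi_1(0)=\tfrac\pi2\left[W_{M+1}-(-1)^MW'_M\right]$$

is a multiple of $2\pi$.

Write $R_j=1-2|j\rangle\langle j|$ and $V_j=e^{i\Phi_j(\hat n)}$, acting on mode $a$. We have proved the exact identities

$$V_0|n\rangle=R_0|n\rangle\quad(n<2L),\qquad V_1|n\rangle=R_1|n\rangle\quad(n<2M). \tag{7}$$

Both phases have the form (1). Since $\sin\theta=\sqrt7/4$ and $\sin2\theta=3\sqrt7/8$, their amplitudes are

$$\Phi_0:\ (t_1,t_2)=\Big(\frac{2\pi}{\sqrt7}2^L,\,0\Big),\qquad \Phi_1:\ (t_1,t_2)=\Big(\frac{2\pi}{\sqrt7}2^M,\,\frac{\pi}{3\sqrt7}4^M\Big). \tag{8}$$

Addressing more levels thus changes only the probe settings.

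### A. Heralding probability and conditional probability

Let $S(r)=\exp[r(a^\dagger b^\dagger-ab)]$ and $\lambda=\tanh r$. Then

$$\begin{aligned}\langle n,n|S(r)|0,0\rangle&=\sqrt{1-\lambda^2}\,\lambda^n,\\ \langle n,n|S(r)|1,1\rangle&=\sqrt{1-\lambda^2}\,\lambda^{n-1}\left[n(1-\lambda^2)-\lambda^2\right].\end{aligned} \tag{9}$$

The second line is the $r$ derivative of the first. We set $\sinh r=1$ (7.7 dB) and prepare

$$|\Psi\rangle=S\,V_0\,S^\dagger\,V_1\,S\,|0,0\rangle. \tag{10}$$

A count of one photon in mode $b$ is the herald. Let $P$ be its probability per attempt, and let $P_{\rm c}$ be the probability that mode $a$ then holds one photon. Every element of the circuit conserves $a^\dagger a-b^\dagger b$, so $P_{\rm c}=1$ in all three implementations.

Put $|s\rangle=S|0,0\rangle$. Since $\langle1,1|s\rangle=1/2$, we have $R_1|s\rangle=|s\rangle-|1,1\rangle$. On the span of the states $|n,n\rangle$ we also have $SR_0S^\dagger=1-2|s\rangle\langle s|$. Therefore

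$$SR_0S^\dagger R_1|s\rangle=-|1,1\rangle,$$

which is the exact case of amplitude amplification [7].

Define $|v\rangle=S^\dagger R_1|s\rangle=|0,0\rangle-S^\dagger|1,1\rangle$. The error vector is

$$|e\rangle=|\Psi\rangle+|1,1\rangle=SV_0S^\dagger(V_1-R_1)|s\rangle+S(V_0-R_0)|v\rangle. \tag{11}$$

Let $T_s$ be the weight of $|s\rangle$ on $n\ge2M$, and $T_v$ the weight of $|v\rangle$ on $n\ge2L$. Equation (7) gives

$$\sqrt{1-P}\le\|e\|\le2\sqrt{T_s}+2\sqrt{T_v}. \tag{12}$$

From Eq. (9) with $\lambda^2=1/2$,

$$T_s=4^{-M},\qquad T_v=\sum_{n\ge2L}\frac{(n-1)^2}{2^{n+2}}=(2L^2+1)4^{-L}.$$

Choose $L=2M$. Since $8M^2+1\le\frac94 4^M$, we obtain $\|e\|\le5\cdot2^{-M}$.

For open loops, use a fresh probe for each gate. By Eqs. (3) and (8), the two gates add an error of at most

$$\frac{\pi}{\sqrt7\,\beta}\left(4^M+2^M+\tfrac23\,4^M\right)<\frac{3\cdot4^M}{\beta}.$$

Taking $\beta=3\cdot8^M$ makes the total error at most $6\cdot2^{-M}$.

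**This proves our main result: for every $M\ge1$, the source (10) has $P_{\rm c}=1$ and obeys the following bounds.**

| Version | Passes | Counters, including the herald | Feed-forward | Bound on $1-P$ | Mean photons per probe |
|---|---|---|---|---|---|
| Closed | 9 | 1 | none | $25\cdot4^{-M}$ | below $4.75\cdot4^M$ throughout |
| Open | 4 | 1 | none | $36\cdot4^{-M}$ | $9\cdot64^M$ at input |
| Counted | 2 | 3 | two phase shifts | $36\cdot4^{-M}$ | $9\cdot64^M$ at input |

Failure probability $\varepsilon$ thus costs fewer than $475/\varepsilon$ probe photons with nine passes. It costs $O(\varepsilon^{-3})$ with four or two. The two-mode squeezing and the Kerr phases do not depend on $\varepsilon$.

### B. Sources with weak probes

The same gates give an on-demand source with no squeezer or detector. In Eq. (10), drop mode $b$ and replace $S$ by a displacement $D(\sqrt\nu)$ of mode $a$. Here $\nu<0.36$ is the smaller root of $\nu e^{-\nu}=1/4$. Again $\langle1|s\rangle=1/2$, so Eq. (12) holds with $P$ replaced by the fidelity $F$ with $|1\rangle$.

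The Poisson weights $p_n=e^{-\nu}\nu^n/n!$ obey $\sum_{n\ge N}p_n\le\nu^N/N!$. For $n\ge2$,

$$|\langle n|D(-\sqrt\nu)|1\rangle|^2=e^{-\nu}\nu^{n-1}\frac{(n-\nu)^2}{n!}\le2\nu\,p_{n-2}\le p_{n-2}.$$

With $L=M+1$, both $T_s$ and $T_v$ are therefore at most $\nu^{2M}/(2M)!$. The nine-pass circuit gives

$$1-F\le\frac{16\,\nu^{2M}}{(2M)!},\qquad \bar n_{\rm probe}<\max\{9.5\cdot2^M,\ 0.8\cdot4^M\}. \tag{13}$$

Infidelity $\varepsilon$ needs only $M=O[\log(1/\varepsilon)/\log\log(1/\varepsilon)]$. **Nine passes and $\varepsilon^{-o(1)}$ probe photons therefore produce a single photon on demand with infidelity $\varepsilon$.** For $M=3$, the infidelity is below $5\times10^{-5}$ with fewer than 76 probe photons. The examples in Ref. [2] use a probe of about 100 photons.

A smaller heralded source uses only the vacuum flip, in analogy with the displacement sequence of Ref. [11]. Prepare $S^\dagger(r_2)V_0S(r_1)|0,0\rangle$ with $\tanh r_1=4/5$ and $\tanh r_2=1/2$. Both parameters are below the optimum $r=1.146$ of Ref. [2]. Equation (9) gives

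$$P=\frac{27}{100}\Big|\sum_{n\ge0}y_ne^{i\Phi_0(n)}\Big|^2,\qquad y_n=\frac{3n-1}{2}\Big(\frac25\Big)^n .$$

Only $y_0$ is negative. We have $\sum_n|y_n|=11/6$ and $\sum_{n\ge8}y_n=\frac{125}{6}(2/5)^8<0.0137$. With $L=4$, three passes and fewer than 76 probe photons give

$$P>0.27\,(1.8059)^2>0.88,\qquad P_{\rm c}=1. \tag{14}$$

With a counted probe this source needs one pass, and $P\to363/400$ as $\beta$ and then $L$ tend to infinity.

### C. Approaching unit fidelity with one pass

Reference [2] uses one pass, one homodyne detector and one counter. We show that these suffice for a deterministic source if Gaussian feed-forward is allowed. In this subsection, $\theta$ is any phase for which $e^{i\theta}$ is transcendental. This excludes only countably many values. The argument gives no useful energy bound.

*Preparing a phase mask.* The numbers $\sin(n+1)\theta$, $0\le n\le N$, are rationally independent, since a relation among them would make $e^{i\theta}$ algebraic. By Kronecker's theorem, their real multiples are dense modulo $2\pi$ in the $(N+1)$-dimensional torus. One pass with a counted probe can therefore approximate any number-diagonal unitary on any fixed input state.

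Let $\hat x=(a+a^\dagger)/\sqrt2$, and let $g(x)$ be the vacuum wave function. For real $B>0$,

$$D^\dagger(B)\,\frac{\hat n-B^2}{\sqrt2B}\,D(B)=\hat x+\frac{\hat n}{\sqrt2B}.$$

As $B\to\infty$, this converges to $\hat x$ on the Schwartz space, which is a common core. Bounded continuous functions of these operators then converge strongly [14, Theorems VIII.20 and VIII.25]. Thus one pass and one counter prepare $e^{if(x)}g(x)$ to arbitrary accuracy, for any real continuous $f$.

*Reading the mask.* Take a finite sum $f(x)=\sum_k h_k(x)\cos(\Lambda\xi_kx)$. The $h_k$ are real, bounded and continuous, and the $\xi_k$ are rationally independent. The Jacobi–Anger expansion gives

$$e^{if}g=\sum_{\mathbf m}e^{i\Lambda(\mathbf m\cdot\boldsymbol\xi)x}F_{\mathbf m},\qquad F_{\mathbf m}=g\prod_k i^{m_k}J_{m_k}(h_k),$$

where $\mathbf m$ runs over integer vectors and $\sum_{\mathbf m}\|F_{\mathbf m}\|<\infty$.

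A Gaussian coupling to a meter, followed by one homodyne detection, measures momentum with Kraus operators

$$Q_y=(2\pi w^2)^{-1/4}e^{-(\hat p-y)^2/4w^2}.$$

Fix a finite set of labels. Assign the label $\mathbf m$ when $|y-\Lambda\,\mathbf m\cdot\boldsymbol\xi|<\sqrt\Lambda$, and undo the corresponding momentum shift.

As $\Lambda\to\infty$, these windows become disjoint. The other components drop out of each window by dominated convergence. The unnormalized output for label $\mathbf m$ tends to $|F_{\mathbf m}\rangle\langle F_{\mathbf m}|$ with its momentum kernel multiplied by $e^{-(p-p')^2/8w^2}$. This factor tends to one as $w\to\infty$.

Let each $u_{\mathbf m}$ be a normalized, shifted and rescaled copy of a wave function $u$. A Gaussian unitary chosen according to the label maps $u_{\mathbf m}$ to $u$. The fidelity with $u$, averaged over all outcomes, can therefore exceed any number below

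$$\mathcal F=\sum_{\mathbf m}|\langle u_{\mathbf m}|F_{\mathbf m}\rangle|^2 .$$

*Choosing the mask.* Let $u$ be real, continuous, normalized and supported in $[0,1]$. It can be chosen arbitrarily close to a squeezed and displaced $|1\rangle$. For small $\sigma>0$, define $h$ by $J_1(h)=\sigma u$, inverting $J_1$ near zero as in phase-only holography [15]. Then $h=2\sigma u+O(\sigma^3)$, so

$$\mu=\int_0^1J_0(h(x))\,dx=1-\sigma^2+O(\sigma^4).$$

Fix positive integers $X$ and $Z$. Use layers $l=1,\dots,Z$, where layer $l$ consists of the functions $h(N_lx-j)$ with integers $-XN_l\le j<XN_l$. Within a layer their supports do not overlap.

Keep the labels whose last nonzero layer $l$ has exactly one nonzero entry, $m_{lj}=\pm1$. The entries $\mathbf m'$ in earlier layers are arbitrary. For such a label set $u_{\mathbf m}=\sqrt{N_l}\,u(N_lx-j)$. Then

$$|\langle u_{\mathbf m}|F_{\mathbf m}\rangle|^2=\frac{\sigma^2}{N_l}\left|\int N_l\,u^2(N_lx-j)\,G_{\mathbf m'}(x)\prod_{l'>l}C(N_{l'}x)\,dx\right|^2 .$$

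Here $G_{\mathbf m'}$ is $g$ times the factors from earlier layers, and $C$ is the periodic extension of $J_0(h)$ from $[0,1]$.

Let $N_Z,N_{Z-1},\dots,N_1$ tend to infinity in that order. Each factor $C$ is replaced by its mean $\mu$. The sum over $j$ and both signs then becomes a Riemann sum, with limit

$$2\sigma^2\mu^{2(Z-l)}\int_{-X}^X|G_{\mathbf m'}|^2dx.$$

The identity $\sum_mJ_m^2=1$ gives $\sum_{\mathbf m'}|G_{\mathbf m'}|^2=g^2$. Applying Fatou's lemma to the sum over $\mathbf m'$ and adding the layers, we obtain

$$\sup\mathcal F\ge2\sigma^2\,\frac{1-\mu^{2Z}}{1-\mu^2}\int_{-X}^Xg^2dx. \tag{15}$$

Let $X,Z\to\infty$ and then $\sigma\to0$. The right side tends to one.

**One pass, one counter and one homodyne detector, with Gaussian feed-forward, therefore produce $|1\rangle$ with fidelity arbitrarily close to one and no postselection.** The proof applies to any state with a real wave function, including every Fock state.

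### D. Phase errors, loss and inefficient detection

The heralded sources of Secs. II A and II B keep $P_{\rm c}=1$ under Kerr phase errors, squeezing errors, probe loss and miscounting of the probe. None of these changes $a^\dagger a-b^\dagger b$. They affect only $P$.

Suppose the three passes of a closed loop have phases $\pm(\theta+\Delta)$ with a common error $\Delta$. The loop still closes, and $\Phi_0(n)$ changes by at most $t_1n|\Delta|$. For the source of Eq. (14), $t_1<38$ and $\sum_n ny_n=10/3$. Hence

$$\sqrt P>\sqrt{0.27}\left(1.8059-\tfrac{380}{3}|\Delta|\right).$$

At the relative accuracy $|\Delta|/\theta=10^{-3}$ discussed in Ref. [2], this gives $P>0.79$.

Loss can be modeled by a beam splitter of reflectivity $\sin^2\zeta$ with a vacuum input. On a mode with mean photon number $\bar n$, it moves the state vector by at most $\zeta\sqrt{\bar n}$, by the first inequality used in Eq. (3). The circuit has fixed size, so a loss of $O(\varepsilon/\bar n)$ between successive elements keeps the total error probability $O(\varepsilon)$. Loss in mode $a$ or $b$ does spoil the exact equality $P_{\rm c}=1$.

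Finally, let the herald detector click on $n$ photons with probability $\eta_n$, where $\eta_0=0$ and $\eta_1=\eta>0$. This covers on/off detectors and the model of Ref. [2]. A click accompanied by one output photon has probability $\eta P$. All other clicks have total probability at most $1-P$. Thus

$$P_{\rm click,c}\ge\frac{\eta P}{\eta P+1-P}, \tag{16}$$

which tends to one as $M\to\infty$ for every fixed efficiency.

## III. Comparison with sources that use a rational Kerr phase

The phase $\arccos(3/4)$ is an irrational multiple of $\pi$, because $W_k\ne0$ for all $k\ge1$. We now show that this property is necessary.

Fix integers $k$ and $m$. Consider circuits with Gaussian inputs, Gaussian unitaries and at most $k$ passes whose phases are multiples of $2\pi/m$. Allow any energy, any finite number of modes, and any final heralding measurement on the other modes. The source of Ref. [2] is the case $k=1$, $m=4$. We may take the inputs to be pure, by purification.

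Each pass depends only on two photon numbers modulo $m$. It is therefore a combination of $m^2$ products of phase shifters, with coefficients of modulus at most one. This type of expansion is well known; see, for example, Ref. [16]. Before measurement, the state is a sum of $J=m^{2k}$ Gaussian vectors $G_j$ of norm at most one.

Suppose $PP_{\rm c}\ge1-\delta$, with $0<\delta\le1/2$. The output mode then holds one photon with probability at least $1-\delta$. We can write

$$\sum_jG_j=|1\rangle|\psi\rangle+|e\rangle,\qquad\|e\|^2\le\delta,\quad\|\psi\|^2\ge\tfrac12.$$

In terms of the position coordinates $y$ of the other modes,

$$\int\Big(\delta^{-1}\|e(y)\|^2+\sum_j\|G_j(y)\|^2\Big)dy\le J+1\le2(J+1)\int|\psi(y)|^2dy.$$

There is consequently a point $y$ with $\psi(y)\ne0$ at which the left integrand is at most $2(J+1)|\psi(y)|^2$. Divide by $\psi(y)$. This places $|1\rangle$ within $\sqrt{2(J+1)\delta}$ of a sum of $J$ single-mode Gaussian vectors, each of norm at most $\sqrt{2(J+1)}$.

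Assume this can be done for a sequence $\delta\to0$. The Bargmann functions of these Gaussian vectors have the form $Ce^{Az^2+Bz}$. Their norms are bounded, so a subsequence converges locally uniformly. By Hurwitz's theorem, each limit is either identically zero or nowhere zero. In the second case $C$ has a nonzero limit, and the first three Taylor coefficients show that $A$ and $B$ converge too.

The Bargmann function of $|1\rangle$ is $z$, so we would obtain

$$z=\sum_{j=1}^JC_je^{A_jz^2+B_jz}.$$

This is impossible, because exponentials of distinct polynomials without constant terms are linearly independent over the polynomials. **Hence there is a constant $\delta(k,m)>0$ such that every such circuit obeys**

$$PP_{\rm c}\le1-\delta(k,m). \tag{17}$$

Without feed-forward, no fixed number of passes at the phase $\pi/2$ approaches an ideal source, whatever the energy. Four passes at $\pm\arccos(3/4)$ do.

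## IV. Second-order correlation of the heralded field

We evaluate $g^{(2)}(0)=\langle\hat n(\hat n-1)\rangle/\langle\hat n\rangle^2$ in the normalized heralded state. For the two-mode squeezed vacuum and the detector $\eta_n=\eta(1-\eta)^{n-1}$ of Ref. [2], the heralded distribution is geometric on $n\ge1$. This gives $g^{(2)}(0)=2(1-\eta)\tanh^2r$. For $\eta<1$, it vanishes only as the heralding probability vanishes.

Now take the closed-loop source of Sec. II A and any detector of Sec. II D. A click implies $n\ge1$ and has probability at least $\eta P$. The vectors $|\Psi\rangle$ and $|e\rangle$ agree on $n\ge2$. Therefore

$$g^{(2)}(0)\le\frac{\|(\hat n+1)e\|^2}{\eta P}.$$

On the span of the states $|n,n\rangle$, conjugating $\hat n+1$ by $S$ or $S^\dagger$ gives $3\hat n+2\pm\sqrt2(a^\dagger b^\dagger+ab)$. Each squeezer thus increases the norm $\|(\hat n+1)\,\cdot\,\|$ by a factor of at most $3+2\sqrt2<6$. The gates $V_j$ preserve this norm. Equations (9) and (11) give

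$$\|(\hat n+1)e\|\le72\Big[\sum_{n\ge2M}\frac{(n+1)^2}{2^{n+1}}\Big]^{1/2}+12\Big[\sum_{n\ge4M}\frac{(n^2-1)^2}{2^{n+2}}\Big]^{1/2}=O(M2^{-M}).$$

Choosing the least $M$ with $25\cdot4^{-M}\le\varepsilon$, we obtain simultaneously

$$P\ge1-\varepsilon,\qquad g^{(2)}(0)=O\!\left(\eta^{-1}\varepsilon\log^2\frac1\varepsilon\right). \tag{18}$$

The trade-off between yield and purity that remains in Ref. [2] is absent here. Both improve as the probe becomes brighter.

## V. Conclusion

A fixed circuit with four cross-Kerr passes heralds an exact single photon with probability arbitrarily close to one, at polynomial probe energy. Two passes suffice if the probes are counted. Nine passes give an on-demand source from coherent light at subpolynomial probe energy. One pass suffices in principle with Gaussian feed-forward. Without feed-forward, a fixed circuit can approach the ideal only if some Kerr phase is an irrational multiple of $\pi$.

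These results hold in the ideal single-mode model of Ref. [2]. They require large Kerr phases in the explicit circuits and low loss, and they do not address the multimode noise of traveling-wave Kerr media [17]. We have not shown that the energy bounds are optimal. Whether one pass can reach error $\varepsilon$ at polynomial energy remains open.
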